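\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{df}{Definition}

\begin{document}

\title{\bf A Short Proof for Pareto Optimal Matchings\\ in Many-to-Many Markets with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the allocation of courses to applicants when both sides have quotas, preference lists may contain ties, and sets of courses are compared lexicographically. Cechl\'arov\'a et al.\ showed that the Pareto optimal matchings (POMs) of such a market are exactly the matchings without an improving coalition, and also exactly the possible outputs of their \emph{Generalized Serial Dictatorship Mechanism with Ties (GSDT)}. We give a short, self-contained proof of both statements in full generality. It is a single cycle of implications built on a digraph of ties and courses. A shortest cycle through a strict arc gives a coalition; if there is no such cycle, counting reachable nodes gives a priority ordering; and every output of GSDT is a lexicographic optimum. A linear-time test for Pareto optimality follows, as does the truthfulness of GSDT when each applicant's turns are consecutive.
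\end{abstract}

\noindent
{\bf Keywords:} Pareto optimality, course allocation, ties, serial dictatorship

\section{Introduction}
We study the \emph{Course Allocation problem} (CA), in which applicants rank the courses they are willing to attend, possibly with ties, and every applicant and every course has a quota. A matching is \emph{Pareto optimal} if no applicant can be made better off without harming another. Two basic questions are how to recognize such matchings and how to generate all of them.

When all quotas are one and preferences are strict, the answers are classical. The Pareto optimal matchings (POMs) are the outcomes of serial dictatorship \cite{AS98}, and they can be recognized by the absence of simple trades \cite{ACMM04}. Manlove \cite{Man13} and Krysta et al.\ \cite{KMRZ14} extended these answers to ties, while \cite{CEFMMP14} extended them to many-to-many markets with strict preferences.

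Cechl\'arov\'a et al.\ \cite{CEF} treated ties and quotas together. Their main result has three parts, which we number as in the arXiv version: a matching is a POM if and only if it has no improving coalition (Theorem~2), their mechanism GSDT returns a POM (Theorem~7), and it can return any POM (Theorem~10). Each part has its own proof. The first follows a walk in the symmetric difference of two matchings, and then removes repetitions from the walk by an induction with seven cases. The second is an induction on the quotas, with a further case analysis. The third examines the strong components of an envy graph.

We know of no other proof at this level of generality. The closest later work concerns markets with one copy of each object. For complete lists and no applicant quotas, Aziz et al.\ \cite{ABLLM19} give a short proof that Pareto optimality amounts to the absence of an exchange cycle with a strict preference, and obtain a linear-time test. Hosseini et al.\ \cite{HMW24} use that criterion to show that a picking procedure with alternating paths is Pareto optimal. Bogomolnaia \cite{Bog25} characterizes ordinally efficient allocations by queueing rules when each agent receives a prescribed number of objects.

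\paragraph{\textbf{Our contribution.}}
We prove all three parts at once, through the implications
\[
\text{POM}\Rightarrow\text{no coalition}\Rightarrow\text{no strict cycle}
\Rightarrow\text{output of GSDT}\Rightarrow\text{POM}.
\]
The first is immediate, and each of the others takes a few paragraphs. The savings come from three sources. First, the hard direction of the characterization needs no proof of its own, so we never extract a coalition from a dominating matching. Second, our digraph has an arc from each tie to every better tie of the same applicant. A repeated applicant then gives a chord of a shortest cycle, which disposes of the seven cases. Third, GSDT minimizes one vector lexicographically, which replaces the induction on the quotas. The proof uses no result of \cite{CEF} and no theorem on flows or matroids.

Several ingredients are borrowed. The nodes for ties come from the flow network of \cite{CEF}, and exposed courses are treated much as in the extended envy graph of that paper, where a minimal cycle is also used. Cycle criteria appear in \cite{CEF,ABLLM19}. Reading a priority ordering off reachability in an envy graph is the method of \cite{KMRZ14,CEF}. Viewing serial dictatorship with ties as successive optimization goes back at least to Svensson \cite{Sve94}, and Lemma~\ref{lem:path} is the usual augmenting path argument \cite{FF62}.

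\paragraph{\textbf{Organization of the paper.}}
Section~\ref{setting} fixes the model. Section~\ref{characterization} states the main theorem and proves the first two implications, and Section~\ref{GSDT} proves the other two. Section~\ref{truthfulness} deals with incentives, and Section~\ref{future} closes with a question.

\section{Preliminary definitions of notation and terminology}\label{setting}
An instance of CA has finite sets $A$ of applicants and $C$ of courses, with nonnegative integer quotas $b(a)$ for $a\in A$ and $q(c)$ for $c\in C$. Applicant $a$ partitions her set $P(a)$ of acceptable courses into nonempty classes $C^a_1,C^a_2,\dots$, from best to worst. A course in $C^a_t$ has \emph{rank} $t$ for $a$. For $c,d\in P(a)$ we write $c\succeq_a d$ if the rank of $c$ is at most that of $d$, and $c\succ_a d$ if it is smaller. We represent the class $C^a_t$ by the symbol $(a,t)$, called a \emph{tie}, and let $T$ be the set of all ties. If $c\in C^a_t$, then $(a,c)$ is an \emph{acceptable pair} and $(a,t)$ is \emph{its tie}.

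A \emph{matching} $\mu$ is a set of acceptable pairs with $|\mu(a)|\le b(a)$ and $|\mu(c)|\le q(c)$ for all $a$ and $c$, where $\mu(a)$ and $\mu(c)$ denote the sets of partners. Applicant $a$ \emph{holds} the courses in $\mu(a)$. An applicant or course is \emph{full} if the quota is attained and \emph{exposed} otherwise. Define $x_\mu\in\mathbb Z^T$ by $x_\mu(a,t)=|\mu(a)\cap C^a_t|$, and let $e_v$ be the unit vector of $v\in T$. Inequalities between vectors in $\mathbb Z^T$ are coordinatewise.

Applicant $a$ \emph{prefers} $\nu$ to $\mu$ if $(x_\nu(a,1),x_\nu(a,2),\dots)$ is lexicographically larger than $(x_\mu(a,1),x_\mu(a,2),\dots)$. A matching $\nu$ \emph{dominates} $\mu$ if some applicant prefers $\nu$ to $\mu$ and none prefers $\mu$ to $\nu$. A \emph{POM} is a matching that no matching dominates.

We also use a second description of these preferences. The \emph{rank list} of $a$ in $\mu$ consists of the ranks of her courses in nondecreasing order, padded with $\infty$ to length $b(a)$. Then $a$ prefers $\nu$ to $\mu$ exactly when her rank list in $\nu$ is lexicographically smaller. Indeed, if the counts first differ at rank $t$, the two lists agree until the one with fewer entries $t$ runs out of them.

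\section{Characterizing Pareto optimal matchings}\label{characterization}
We begin with the coalitions of \cite{Man13,CEF}. Given a matching $\mu$, a \emph{chain} is a sequence $\langle a_0,c_1,a_1,\dots,a_{r-1},c_r\rangle$, $r\ge1$, of distinct applicants and distinct courses such that
\begin{align*}
&c_{k+1}\in P(a_k)\setminus\mu(a_k) &&(0\le k<r),\\
&c_k\in\mu(a_k)\ \text{ and }\ c_{k+1}\succeq_{a_k}c_k &&(1\le k<r).
\end{align*}
An \emph{improving coalition} is any of the following:
\begin{itemize}
\item an \emph{augmenting path coalition}: a chain with $a_0$ and $c_r$ exposed;
\item an \emph{alternating path coalition}: a chain with $a_0$ full and $c_r$ exposed, preceded by a course $c_0\in\mu(a_0)$ outside the chain with $c_1\succ_{a_0}c_0$;
\item a \emph{cyclic coalition}: a chain whose last course $c_0:=c_r$ satisfies $c_0\in\mu(a_0)$ and $c_1\succ_{a_0}c_0$ (so that $r\ge2$).
\end{itemize}

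All three types will come from cycles of one digraph. Paths and cycles are directed and do not repeat nodes.

\begin{df}
The \emph{residual digraph} $D(\mu)$ has node set $T\cup C\cup\{\tau\}$ and the following arcs:
\begin{itemize}
\item for each acceptable pair $(a,c)$ with tie $v$, the arc $c\to v$ if $(a,c)\in\mu$, and the arc $v\to c$ otherwise;
\item $c\to\tau$ for each exposed course $c$.
\end{itemize}
The \emph{exchange digraph} $H(\mu)$ consists of $D(\mu)$, an arc $\tau\to c$ for every course $c$, and the following \emph{strict} arcs:
\begin{itemize}
\item $(a,t)\to(a,s)$ for any two ties of an applicant $a$ with $s<t$;
\item $\tau\to(a,s)$ for each tie of each exposed applicant $a$.
\end{itemize}
A cycle is \emph{strict} if it contains a strict arc.
\end{df}

\begin{lemma}\label{lem:cycle}
If $H(\mu)$ has a strict cycle, then $\mu$ has an improving coalition.
\end{lemma}
\begin{proof}
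Let $K$ be a shortest strict cycle. If $(a,s)$ and $(a,t)$ lie on $K$ and $s<t$, then $(a,t)\to(a,s)$ is an arc of $K$. Otherwise this arc and the part of $K$ from $(a,s)$ to $(a,t)$ would form a shorter strict cycle. In particular, no applicant has three ties on $K$, since two arcs of $K$ would leave the worst of them.

Thus each applicant met by $K$ occupies one node, or two nodes joined by a strict arc of $K$. Write her name in their place. This gives a cyclic sequence without repetitions. Each applicant in it is followed by an acceptable course that she does not hold. Each course is followed by an applicant who holds it, or is exposed and followed by $\tau$. An applicant between two courses weakly prefers the second, and strictly so if she occupied two nodes.

Let $a_0$ be an applicant whose tie is entered by a strict arc of $K$. If $\tau$ is not on $K$, then $a_0$ occupied two nodes, and reading once around from $a_0$ gives a cyclic coalition. Otherwise, reading from $a_0$ and stopping just before $\tau$ gives a chain that ends in an exposed course. If $a_0$ is exposed, this is an augmenting path coalition. If she is full, she is not preceded by $\tau$. Hence she occupied two nodes and is preceded by a course outside the chain, and we have an alternating path coalition.
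\end{proof}

We can now state the main theorem. The equivalence of (i), (ii) and (iv) comprises Theorems~2, 7 and~10 of \cite{CEF}. The mechanism in (iv) is described in the next section.

\begin{theorem}\label{thm:main}
For a matching $\mu$ in an instance of CA, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mu$ is Pareto optimal;
\item $\mu$ has no improving coalition;
\item $H(\mu)$ has no strict cycle;
\item for some priority ordering, some execution of GSDT returns $\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given an improving coalition, let each $a_k$ take $c_{k+1}$ and give up $c_k$, except that $a_0$ gives up nothing in an augmenting path coalition. Only exposed applicants and courses increase their number of partners, and only by one, so the result is a matching. Applicant $a_0$ gains and nobody loses. Hence (i) implies (ii). By Lemma~\ref{lem:cycle}, (ii) implies (iii). Theorem~\ref{thm:all} below shows that (iii) implies (iv), and Theorem~\ref{thm:lex} that (iv) implies (i).
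\end{proof}

Let $L$ denote the number of acceptable pairs.

\begin{corollary}
Whether a given matching is a POM can be decided in $O(|A|+|C|+L)$ time.
\end{corollary}
\begin{proof}
Among the arcs between ties, keep only those of the form $(a,t)\to(a,t-1)$. Each deleted arc can be replaced by a path of strict arcs, so (iii) is unaffected. The remaining digraph has size $O(|C|+L)$. Compute its strong components in linear time \cite{Tar72} and check whether some strict arc has both ends in one component.
\end{proof}

\section{Constructing Pareto optimal matchings}\label{GSDT}
A \emph{priority ordering} is a sequence $\Sigma=(a^1,\dots,a^B)$ containing each applicant $a$ exactly $b(a)$ times. GSDT starts with $\mu^0=\emptyset$ and with every tie \emph{open}. In stage $i=1,\dots,B$ it examines the open ties $v$ of $a^i$ from best to worst.
\begin{itemize}
\item If $D(\mu^{i-1})$ has no path from $v$ to $\tau$, then $v$ is \emph{closed} permanently.
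\item Otherwise $v$ \emph{succeeds}. Any such path is chosen, and $\mu^i$ is obtained from $\mu^{i-1}$ by adding the pairs that the path traverses from tie to course and deleting those it traverses from course to tie. The stage ends.
\end{itemize}
If no tie succeeds, then $\mu^i=\mu^{i-1}$. The output is $\mu^B$. A success of $v$ gives $x_{\mu^i}=x_{\mu^{i-1}}+e_v$, and it increases the load only of the last course on the path, which is exposed. So every $\mu^i$ is a matching.

This is Algorithm~1 of \cite{CEF} without the flow notation. The pointer $curr(a)$ used there marks the best open tie of $a$, and the network has additional arcs $\sigma\to a\to(a,t)$ from a source $\sigma$. While a tie $v$ of $a$ is examined, $a\to v$ is the only unsaturated arc from an applicant to a tie. The augmenting paths are therefore exactly $\sigma\to a\to v$ followed by a path from $v$ to $\tau$ in $D(\mu^{i-1})$.

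One lemma suffices for the correctness of GSDT.

\begin{lemma}\label{lem:path}
If $\pi$ and $\nu$ are matchings with $x_\nu\ge x_\pi+e_v$, then $D(\pi)$ has a path from $v$ to $\tau$.
\end{lemma}
\begin{proof}
Keep only the arcs of $D(\pi)$ that come from pairs lying in exactly one of $\pi$ and $\nu$. Out-degree minus in-degree is now $x_\nu(u)-x_\pi(u)\ge0$ at a tie $u$, and is positive at $v$. At a course $c$ it is $|\pi(c)|-|\nu(c)|$. Walk from $v$ along unused arcs for as long as possible. The walk stops at a node whose in-degree exceeds its out-degree, hence at a course $c$ with $|\pi(c)|<|\nu(c)|\le q(c)$. Then $c\to\tau$ is an arc of $D(\pi)$.
\end{proof}

Fix $\Sigma$. For a matching $\nu$, let $\rho(\nu)$ be the vector of length $B$ obtained by writing each applicant's rank list in $\nu$, from left to right, into the positions she occupies in $\Sigma$.

\begin{theorem}\label{thm:lex}
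Every output $\mu$ of GSDT given $\Sigma$ minimizes $\rho$ lexicographically among all matchings. Consequently, $\mu$ is a POM.
\end{theorem}
\begin{proof}
Let $(a^i,t_i)$ be the tie that succeeds in stage $i$, with $t_i=\infty$ if there is none. After stage $i$ all ties $(a^i,s)$ with $s<t_i$ are closed. So the values $t_i$ of each applicant are nondecreasing, and $\rho(\mu)=(t_1,\dots,t_B)$.

Suppose that $\rho(\nu)$ begins with $t_1,\dots,t_{i-1},s$, where $s<t_i$. The tie $v=(a^i,s)$ was closed in some stage $j\le i$. Counting the first $i$ entries of $\rho(\nu)$ gives
\[
x_\nu\ \ge\ x_{\mu^{i-1}}+e_v\ \ge\ x_{\mu^{j-1}}+e_v .
\]
By Lemma~\ref{lem:path}, $v$ would have succeeded in stage $j$, a contradiction.

Finally, if $\rho(\nu)\ne\rho(\mu)$, then $\mu$ has the smaller entry at the first position where they differ, and the applicant in that position prefers $\mu$. If $\rho(\nu)=\rho(\mu)$, everyone is indifferent. In neither case does $\nu$ dominate $\mu$.
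\end{proof}

The first $i$ stages form a complete execution on the instance in which each applicant's quota is her number of occurrences in $(a^1,\dots,a^i)$. Thus $\mu^i$ is a POM of that instance, which is the form taken by Theorem~7 of \cite{CEF}.

The next theorem closes the cycle of implications.

\begin{theorem}\label{thm:all}
If $H(\mu)$ has no strict cycle, then there is a priority ordering given which GSDT can return $\mu$.
\end{theorem}
\begin{proof}
Let $R(v)$ be the set of nodes reachable from $v$ in $H(\mu)$, including $v$. List the pairs of $\mu$ as $(a^1,c^1),\dots,(a^m,c^m)$ so that their ties $v_1,\dots,v_m$ satisfy
\[
|R(v_1)|\le|R(v_2)|\le\dots\le|R(v_m)|.
\]
Extend $(a^1,\dots,a^m)$ arbitrarily to a priority ordering. For $i>m$ applicant $a^i$ is exposed in $\mu$, and we put $v_i=\tau$. We show by induction that stage $i$ can add just the pair $(a^i,c^i)$ if $i\le m$, and changes nothing if $i>m$.

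Let $w$ be a tie of $a^i$ that is better than $v_i$ if $i\le m$, and any tie of $a^i$ if $i>m$. In both cases $v_i\to w$ is a strict arc. It lies on no cycle, so $v_i\notin R(w)$ and $R(w)\subsetneq R(v_i)$. It follows that $R(w)$ contains none of these nodes:
\begin{itemize}
\item $\tau$, because $\tau=v_i$ or $\tau\to c^i\to v_i$;
\item $v_j$ for $i\le j\le m$, because $|R(v_j)|\ge|R(v_i)|>|R(w)|$;
\item $c^j$ for $i\le j\le m$, because $c^j\to v_j$.
\end{itemize}
Now $\mu^{i-1}$ and $\mu$ differ only in the pairs $(a^j,c^j)$ with $i\le j\le m$. Hence each node of $R(w)$ has the same outgoing arcs in $D(\mu^{i-1})$ as in $D(\mu)$. Every path from $w$ in $D(\mu^{i-1})$ therefore stays in $R(w)$ and misses $\tau$, so $w$ does not succeed.

This settles the case $i>m$. If $i\le m$, the path $v_i\to c^i\to\tau$ is present in each of $D(\mu^0),\dots,D(\mu^{i-1})$. So $v_i$ is still open, it succeeds in stage $i$, and GSDT may choose this path.
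\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The following example shows that the arcs between ties of one applicant matter for the ordering as well as for Lemma~\ref{lem:cycle}.

\begin{example}
Let $a_1$ have quota $2$ and list $c_1\succ c_2$, let $a_2$ have quota $1$ and list $c_2\succ c_3$, and let all courses have quota $1$. In the POM $\{(a_1,c_1),(a_1,c_2),(a_2,c_3)\}$ the only envy is that of $a_2$ for $c_2$. The order $(a_1,c_2),(a_2,c_3),(a_1,c_1)$ respects this envy, and it is among those allowed in the proof of Theorem~10 in the arXiv version of \cite{CEF}. Yet $\Sigma=(a_1,a_2,a_1)$ gives $c_2$ to $a_2$. In the exchange digraph, the path $(a_2,2)\to(a_2,1)\to c_2\to(a_1,2)\to(a_1,1)$ forces the correct ordering $(a_1,a_1,a_2)$.
\end{example}

\section{Truthfulness of mechanisms for finding POMs}\label{truthfulness}
A mechanism is \emph{truthful} if, whatever the others report, no applicant can obtain a set of courses she prefers by submitting a false list. As in \cite{CEF}, unacceptable courses do not count when she compares two sets. Theorem~11 of \cite{CEF} also follows from lexicographic minimality.

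\begin{corollary}
If the turns of each applicant form one block of $\Sigma$, then GSDT given $\Sigma$ is truthful.
\end{corollary}
\begin{proof}
Let the block of $a$ begin at position $k+1$. Let $\mu$ be the output when she reports truthfully. Let $\nu$ be the output when she lies, with her unacceptable courses discarded, so that $\nu$ is a matching of the true instance. In both runs, the first $k$ stages are an execution on the market consisting of the applicants before $a$. By Theorem~\ref{thm:lex} these applicants obtain the same rank lists in both runs, and later stages do not alter their lists. So $\rho(\nu)$ and $\rho(\mu)$ agree in the first $k$ positions. If $a$ preferred $\nu$, then $\rho(\nu)$ would be lexicographically smaller than $\rho(\mu)$, contrary to Theorem~\ref{thm:lex}.
\end{proof}

It is also shown in \cite{CEF} that no lottery over truthful mechanisms has exactly the POMs as its possible outcomes. That argument compares four small instances and is independent of the results treated here. We do not simplify it.

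\section{Future work}\label{future}
For strict preferences, \cite{CEFMMP14} replaces each applicant's quota by an arbitrary downward closed family of feasible sets. Our proof depends on quotas, since it assumes that an applicant can always exchange one acceptable course for another. It would be interesting to determine the families for which an analogue of Theorem~\ref{thm:main} holds in the presence of ties.

\end{document}
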